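\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,esint,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\SO}{\operatorname{SO}(3)}
\newcommand{\II}{\operatorname{I\!I}}
\newcommand{\iso}{\mathrm{iso}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\HH}{\mathbf H}
\newcommand{\T}{\mathcal T}
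\newcommand{\LL}{\mathbb L}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\stto}{\stackrel{2}{\longrightarrow}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1} (#2).\ }
\newcommand{\reftoproof}[1]{\noindent(Proved in Section~\ref{#1}.)\medskip}

\title{A short derivation of the homogenized bending theory\\ for prestrained plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\"ohnlein, Neukamm, Padilla-Garza and Sander identified the $\Gamma$-limit of a thin, prestrained composite plate whose period is comparable to its thickness. We give a short proof of their theorem. Apart from textbook analysis, it uses only the rigidity and compactness theorems of Friesecke, James and M\"uller. The main point is the recovery sequence, which has to produce an arbitrary membrane strain on top of a given $H^2$ isometry. We obtain it from one family of parallel wrinkles and a duality argument: a self-equilibrated membrane stress vanishes wherever the isometry is curved. We need neither developability, nor the density of smooth isometries, nor convex integration, and the midsurface may be any bounded Lipschitz domain. The lower bound follows from a comparison of neighbouring cells.

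\smallskip
\noindent\textbf{MSC-2020:} 74B20, 74K20, 35B27, 49J45
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{General motivation.}
A thin sheet curls when its constituents prefer slightly different lengths. If the mismatch, the thickness $h$ and the period $\e$ of the microstructure are of the same order, the effect is described by a Kirchhoff plate energy
\[
\int_S Q^\gamma_{\hom}\big(x',\II_v-B^\gamma_{\eff}\big)\,dx',\qquad \gamma=\lim h/\e ,
\]
where $v$ is an isometric immersion of the midsurface $S$ and $\II_v$ is its second fundamental form. This model was derived from three-dimensional elasticity in \cite[Theorem~2.8]{BNPS}. In the cell formula for $Q^\gamma_{\hom}$ one minimizes over an in-plane strain $M$, independently at each point of $S$. The difficulty of the derivation is to show that actual deformations have this freedom, although a general field $M$ is not a symmetrized gradient.

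\paragraph{Scope and main results of the paper.}
We prove all three parts of that theorem (Theorem~\ref{T} below), for locally periodic composites with countably many grains and for energy densities that may be infinite away from the rotations. The proof has three ingredients.
\begin{enumerate}[(1)]
\item \emph{Duality.} A displacement $hw$ produces the membrane strain $h\sym(\nabla'v^\top\nabla'w)$. Wrinkles in the direction $e_1$ produce $hp\,e_1\otimes e_1$, where $p\ge0$ has to vanish on $\{\II_v\ne0\}$. These strains form a convex cone, and we show that it is dense in $L^2$ (Lemma~\ref{L:dense}). The dual statement concerns self-equilibrated stresses and is proved by integration by parts (Lemma~\ref{L:stress}).
\item \emph{One explicit ansatz.} We mollify $v$ at scale $h$ and add a displacement, one wrinkle and a cell corrector. The mollified map is not an isometry, but its defect is $o(h)$ in $L^2$ and $o(1)$ uniformly, which is enough. The same formula is used on all of $S$.
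\item \emph{Neighbouring cells.} For the lower bound we apply the rigidity estimate on blocks of $3\times3$ cells. The limiting displacement gradient fails to be periodic only by the derivative of the limiting rotation. An explicit quadratic polynomial removes this defect and produces the bending strain.
\end{enumerate}
The variant with clamped boundary conditions \cite[Theorem~2.13]{BNPS} is a separate statement and is not treated here.

\paragraph{Earlier work and origin of the methods.}
Nonlinear bending theory was derived by Friesecke, James and M\"uller \cite{FJM02}, and combined with homogenization by Neukamm \cite{N12} for rods and by Hornung, Neukamm and Vel\v{c}i\'c \cite{HNV} for plates. The lower bound in \cite{BNPS} rests on \cite[Proposition~3.2]{HNV}, which is proved by identifying the oscillating parts of several, partly unbounded, sequences. The upper bound rests on a construction from \cite{BGNPP} that combines three results. The first is the density of smooth isometries, due to Pakzad \cite{Pak} and Hornung \cite{Hor}. It depends on the fine structure of developable surfaces and is used under additional hypotheses on $\partial S$. The second is Schmidt's solution of $M=\sym\nabla'g+a\II_v$ on curved regions \cite[Lemma~3.3]{Sch}. The third is Padilla-Garza's treatment of flat regions \cite{PG}, inspired by convex integration for the Monge--Amp\`ere equation \cite{LP}. The approach of \cite{PG} is also the basis of the plate limit in the recent work \cite{Sha}. None of these results is used below.

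Several of our tools are borrowed. The two mechanisms for creating membrane strain are those of \cite{Sch} and \cite{PG}, and the wrinkle is the usual Nash--Kuiper corrugation in von K\'arm\'an form, as in \cite{LP}. The closure of the strains $\sym(\nabla'v^\top\nabla'w)$ is the finite strain space of shell theory \cite{LMP}. Associating an infinitesimal bending with a membrane stress is the classical static--geometric analogy \cite{Gol}. The fact that a compactly supported solution of $\det\nabla^2\theta=0$ vanishes is known from the von K\'arm\'an equations \cite[Chapter~5]{Cia}. The uniform estimate for mollified rotations is the argument of Schoen and Uhlenbeck \cite{SU}. Unfolding is taken from \cite{CDG}, and cellwise rotations appear in \cite{FJM02,HNV}. The projection formula for the effective prestrain and the linearization of the energy follow \cite{BNS,BNPS}, and compactness is obtained as in \cite{BNPS}. To our knowledge, Lemmas~\ref{L:dense} and~\ref{L:stress}, and the resulting construction at a general $H^2$ isometry, are new.

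\paragraph{Organization of the paper.}
Section~\ref{S:setup} contains the hypotheses and the theorem. Section~\ref{S:strain} states the results on the nonlinear strain to which the theorem reduces. Section~\ref{S:proofs} contains the proofs.

\section{Setup and statement of the convergence theorem}\label{S:setup}

\subsection{The three-dimensional energy and its microstructure}

Let $S\subset\R^2$ be a bounded, connected Lipschitz domain and $\Omega:=S\times(-\frac12,\frac12)$. We write $x=(x',x_3)$, $\nabla'=(\partial_1,\partial_2)$ and $\nabla_h=(\nabla',\frac1h\partial_3)$. Functions on $S$ are also regarded as functions on $\Omega$. The period $\e=\e(h)>0$ satisfies $h/\e\to\gamma\in(0,\infty)$ as $h\to0$. The energy is
\[
\mathcal I^h(v):=\frac1{h^2}\int_\Omega W_h\big(x,\nabla_hv\,(I-hB_h)\big)\,dx\qquad\text{for }v\in H^1(\Omega;\R^3),
\]
and $\mathcal I^h:=+\infty$ on the rest of $L^2(\Omega;\R^3)$. Here $W_h$ and $B_h:\Omega\to\R^{3\times3}_{\sym}$ stand for $W_{\e(h)}$ and $B_{\e(h),h}$ of \cite{BNPS}.

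\begin{assumption}[Material law]\label{A:W}
The functions $W_h:\Omega\times\R^{3\times3}\to[0,\infty]$ are Borel. There are constants $\alpha,\beta,\rho>0$, a monotone $r:[0,\infty)\to[0,\infty]$ with $r(s)\to0$ as $s\to0$, and quadratic forms $Q_h(x,\cdot)$ such that, for all $h$ and a.e.\ $x$:
\begin{enumerate}[label=\textup{(W\arabic*)}]
\item $W_h(x,RF)=W_h(x,F)$ for all $R\in\SO$ and all $F$;
\item $W_h(x,F)\ge\alpha\dist^2(F,\SO)$ for all $F$, and $W_h(x,F)\le\beta\dist^2(F,\SO)$ whenever $\dist^2(F,\SO)\le\rho$;
\item $|W_h(x,I+G)-Q_h(x,G)|\le|G|^2r(|G|)$ for all $G$.
\end{enumerate}
\end{assumption}

Since $\dist(I+G,\SO)=|\sym G|+O(|G|^2)$, it follows that
\begin{equation}\label{eq:Q}
\alpha|\sym G|^2\le Q_h(x,G)\le\beta|\sym G|^2 .
\end{equation}
We write $Q_h(x,G)=\LL_h(x)G:G$ with a symmetric tensor $\LL_h$.

The \emph{grains} are at most countably many disjoint open sets $S_j\subset S$ that cover $S$ up to a null set. Each carries a lattice $\Lambda_j\Z^2$, with $\Lambda_j\in\R^{2\times2}$ invertible. Put $Y_j:=\Lambda_j[-\frac12,\frac12)^2$ and $\Box_j:=(-\frac12,\frac12)\times Y_j$. We equip $\Box_j$ with normalized Lebesgue measure. A field $G(x',x_3,y)$ is \emph{locally periodic} if it is $\Lambda_j\Z^2$-periodic in $y$ for $x'\in S_j$. The square integrable, locally periodic fields form the Hilbert space $\mathcal H:=\bigoplus_jL^2(S_j\times\Box_j)$.

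\begin{definition}[Unfolding and two-scale convergence]
Given $j$ and $x'\in\R^2$, let $[x']\in\e\Lambda_j\Z^2$ be the lattice point with $x'\in[x']+\e Y_j$. For a function $f$ on $\Omega$ set
\[
\T^j_hf(x',x_3,y):=(1_{S_j}f)([x']+\e y,x_3),
\]
which is zero if $[x']+\e y\notin S_j$. Then
\begin{equation}\label{eq:unfold}
\int_{\R^2}\fint_{\Box_j}\T^j_hf=\int_{S_j\times(-\frac12,\frac12)}f ,
\end{equation}
so $\T_h:=(\T_h^j)_j$ maps $L^2(\Omega)$ isometrically into $\bigoplus_jL^2(\R^2\times\Box_j)$. This space contains $\mathcal H$ via extension by zero. For $f\in\mathcal H$ we write $f_h\stto f$ if $\|\T_hf_h-f\|\to0$.
\end{definition}

This is the usual strong two-scale convergence \cite{CDG,Vis}. By uniform continuity, $\psi(x,x'/\e)\stto\psi$ if $\psi$ is locally periodic, continuous on $\overline\Omega\times\R^2$, and zero for $x'$ outside a compact subset of $\bigcup_jS_j$. By density, $f_h\to f$ in $L^2(\Omega)$ then implies $f_h\stto f$.

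\begin{assumption}[Microstructure]\label{A:micro}
There are locally periodic fields $\LL$ and $B$ such that
\[
\LL_h\stto\LL,\qquad B_h\stto B,\qquad\limsup_{h\to0}\sqrt h\,\|B_h\|_{L^\infty(\Omega)}<\infty .
\]
\end{assumption}

The form $Q(x,y,G):=\LL(x,y)G:G$ inherits \eqref{eq:Q}. Since the tensors $\T_h\LL_h$ are uniformly bounded and converge in measure,
\begin{equation}\label{eq:L}
(\T_h\LL_h)G\to\LL G\quad\text{strongly, for each square integrable }G .
\end{equation}

\begin{remark}[Comparison of hypotheses]
In \cite[Assumption~2.5]{BNPS}, $\LL$ is also continuous in $x'$ on each grain, and convergence is expressed by comparing $\LL_h$ and $B_h$ with $\LL(x,x'/\e)$ and $B(x,x'/\e)$. It is understood there that these oscillating functions converge strongly two-scale to $\LL$ and $B$; see the appendix of that paper. Assumption~\ref{A:micro} is then satisfied. This convention on representatives cannot be dropped from the statement. Indeed, $\{(x,y):y\in\R x'+\Z^2\}$ is a periodic Borel null set, and by modifying $B$ on it one can change $B(x,x'/\e)$ for all $\e$ at once.
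\end{remark}

\subsection{The plate energy and the main theorem}

Let $H^2_\iso(S;\R^3)$ be the set of $v\in H^2(S;\R^3)$ with $\nabla'v^\top\nabla'v=I$. For such $v$ put
\[
b_v:=\partial_1v\wedge\partial_2v,\qquad R_v:=(\nabla'v,b_v)\in H^1(S;\SO),\qquad\II_v:=\nabla'v^\top\nabla'b_v .
\]
With $Q^\gamma_{\hom}$, $B^\gamma_\eff$ and the constant $\mathcal I^\gamma_\res(B)$ from Definition~\ref{D:eff} below, let
\[
\mathcal I^\gamma_{\hom}(v):=\int_SQ^\gamma_{\hom}\big(x',\II_v-B^\gamma_\eff\big)\,dx'\qquad\text{for }v\in H^2_\iso(S;\R^3),
\]
and $\mathcal I^\gamma_{\hom}(v):=+\infty$ otherwise.

\begin{theorem}[{$\Gamma$-convergence, \cite[Theorem~2.8]{BNPS}}]\label{T}
Under Assumptions~\ref{A:W} and~\ref{A:micro} the following hold as $h\to0$.
\begin{enumerate}[(a)]
\item (Compactness). If $\limsup\mathcal I^h(v_h)<\infty$, then
\begin{equation}\label{eq:FBE}
\limsup\frac1{h^2}\int_\Omega\dist^2(\nabla_hv_h,\SO)\,dx<\infty ,
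\end{equation}
and for a subsequence and some $v\in H^2_\iso(S;\R^3)$,
\begin{equation}\label{eq:conv}
v_h-\fint_\Omega v_h\to v\quad\text{and}\quad\nabla_hv_h\to R_v\qquad\text{in }L^2(\Omega).
\end{equation}
\item (Lower bound). If $v_h-\fint_\Omega v_h\to v$ in $L^2(\Omega)$, then $\liminf\mathcal I^h(v_h)\ge\mathcal I^\gamma_{\hom}(v)+\mathcal I^\gamma_\res(B)$.
\item (Recovery sequence). For each $v\in H^2_\iso(S;\R^3)$ there are $v_h\in W^{1,\infty}(\Omega;\R^3)$ with $v_h\to v$ in $H^1(\Omega)$,
\[
\mathcal I^h(v_h)\to\mathcal I^\gamma_{\hom}(v)+\mathcal I^\gamma_\res(B)\qquad\text{and}\qquad h^{1/2}\|\nabla_hv_h-R_v\|_{L^\infty(\Omega)}\to0 .
\]
\end{enumerate}
\end{theorem}
\reftoproof{SS:main}

We take the following two facts from \cite[Theorems~3.1 and~4.1]{FJM02}; for the uniformity of the constant see also \cite{FJM06}.
\begin{enumerate}[label=(F\arabic*)]
\item For a bounded, connected Lipschitz domain $U\subset\R^3$ and $u\in H^1(U;\R^3)$ there is $R\in\SO$ with $\|\nabla u-R\|_{L^2(U)}\le C_U\|\dist(\nabla u,\SO)\|_{L^2(U)}$. The constant is uniform on families of uniformly bi-Lipschitz equivalent domains.
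\item If $v_h\in H^1(\Omega;\R^3)$ satisfies \eqref{eq:FBE}, then \eqref{eq:conv} holds for a subsequence and some $v\in H^2_\iso(S;\R^3)$.
\end{enumerate}

\subsection{The effective quantities}

Let $\iota:\R^{2\times2}\to\R^{3\times3}$ add a zero third row and column, and let $\nabla_\gamma:=(\nabla_y,\frac1\gamma\partial_3)$. Denote by $\HH_{\rel,j}$ the closure in $L^2(\Box_j;\R^{3\times3}_{\sym})$ of the fields
\[
\iota(M)+\sym\nabla_\gamma\varphi,\qquad M\in\R^{2\times2}_{\sym},\quad\varphi\in H^1(\Box_j;\R^3)\text{ periodic in }y .
\]
(By Korn's inequality the closure adds nothing, but we do not need this.) Put $\HH_j:=\{\iota(x_3G):G\in\R^{2\times2}_{\sym}\}+\HH_{\rel,j}$. The two summands are $L^2$-orthogonal, because $x_3$ and $\nabla_y\varphi$ have mean zero in $x_3$ and $y$, respectively. For $x'\in S_j$ we use on $L^2(\Box_j;\R^{3\times3}_{\sym})$ the equivalent Hilbert norm $\|G\|_{x'}^2:=\fint_{\Box_j}Q(x',x_3,y,G)$.

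\begin{definition}[Effective stiffness, effective prestrain, residual energy]\label{D:eff}
For $x'\in S_j$ let $B^\parallel(x',\cdot)$ be the $\|\cdot\|_{x'}$-orthogonal projection of $B(x',\cdot)$ onto $\HH_j$. Define $B^\gamma_\eff(x')\in\R^{2\times2}_{\sym}$ by
\[
B^\parallel(x',\cdot)\in\iota\big(x_3B^\gamma_\eff(x')\big)+\HH_{\rel,j},
\]
and set
\[
Q^\gamma_{\hom}(x',G):=\min_{\chi\in\HH_{\rel,j}}\|\iota(x_3G)+\chi\|_{x'}^2,\qquad\mathcal I^\gamma_\res(B):=\int_S\|B-B^\parallel\|^2_{x'}\,dx' .
\]
\end{definition}

These are the quantities of \cite[Section~2.3]{BNPS}. The definition of $B^\gamma_\eff$ given there says that $\iota(x_3B^\gamma_\eff)$ and $B$ have the same projection onto the $\|\cdot\|_{x'}$-orthogonal complement of $\HH_{\rel,j}$ in $\HH_j$, which is equivalent to ours. Let $\mathcal H_\rel:=\bigoplus_jL^2(S_j;\HH_{\rel,j})$ and $\mathcal F(G):=\int_S\|G\|^2_{x'}\,dx'$.

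\begin{lemma}[The limit as a minimum]\label{L:min}
For $v\in H^2_\iso(S;\R^3)$ and $x'\in S_j$ let $m_v(x'):=\min_{\chi\in\HH_{\rel,j}}\|\iota(x_3\II_v)+\chi-B\|^2_{x'}$. Then
\[
\mathcal I^\gamma_{\hom}(v)+\mathcal I^\gamma_\res(B)=\int_Sm_v\,dx'=\min_{\chi\in\mathcal H_\rel}\mathcal F\big(\iota(x_3\II_v)+\chi-B\big).
\]
\end{lemma}
\reftoproof{SS:min}

\section{Limits of the nonlinear strain}\label{S:strain}

\subsection{Which strains occur}

The first proposition yields the lower bound and the second yields the recovery sequence.

\begin{proposition}[Structure of limiting strains]\label{P:lower}
Assume \eqref{eq:FBE} and \eqref{eq:conv}, and let $\omega\Subset S_j$ be open. For small $h$ there are $R_h:\omega\to\SO$ and a bounded sequence $G_h$ in $L^2(\omega\times\Box_j)$ with
\begin{equation}\label{eq:Gh}
\T^j_h\nabla_hv_h=R_h(I+hG_h)
\end{equation}
such that each weak accumulation point $G$ of $(G_h)$ satisfies
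\[
\sym G(x',\cdot)\in\iota(x_3\II_v(x'))+\HH_{\rel,j}\qquad\text{for a.e. }x'\in\omega .
\]
\end{proposition}
\reftoproof{SS:lower}

\begin{proposition}[All such strains are attained]\label{P:upper}
For $v\in H^2_\iso(S;\R^3)$ and $\chi\in\mathcal H_\rel$ there are $v_h\in C^\infty(\overline\Omega;\R^3)$ such that
\begin{equation}\label{eq:good}
\|v_h-v\|_{L^2}+\|\nabla_hv_h-R_v\|_{L^2}+\|\dist(\nabla_hv_h,\SO)\|_{L^\infty}\to0
\end{equation}
and
\[
E_h:=\frac{\nabla_hv_h^\top\nabla_hv_h-I}{2h}\stto\iota(x_3\II_v)+\chi .
\]
\end{proposition}
\reftoproof{SS:upper}

\subsection{Membrane strains and self-stresses}

Proposition~\ref{P:upper} rests on the next lemma.

\begin{lemma}[Density of membrane strains]\label{L:dense}
Let $v\in H^2_\iso(S;\R^3)$. The fields
\[
\sym(\nabla'v^\top\nabla'w)+p\,e_1\otimes e_1,\qquad w\in C^\infty(\R^2;\R^3),\quad p\in L^\infty(S),\quad p\ge0,\quad p\II_v=0,
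\]
are dense in $L^2(S;\R^{2\times2}_{\sym})$.
\end{lemma}

It follows by duality from a statement about stresses that are in equilibrium without body forces or boundary tractions.

\begin{lemma}[Curved parts carry no self-stress]\label{L:stress}
Let $v\in H^2_\iso(S;\R^3)$, and let $\sigma\in L^2(S;\R^{2\times2}_{\sym})$ satisfy
\begin{equation}\label{eq:self}
\int_S(\nabla'v\,\sigma):\nabla'w\,dx'=0\qquad\text{for all }w\in H^1(S;\R^3).
\end{equation}
Then $\sigma=0$ a.e.\ in $\{\II_v\ne0\}$.
\end{lemma}
\noindent(Both lemmas are proved in Section~\ref{SS:dual}.)

\section{Proofs}\label{S:proofs}

We abbreviate $b=b_v$, $R=R_v$ and $\II=\II_v$. The indices $i,l$ run over $\{1,2\}$. Differentiating $\nabla'v^\top\nabla'v=I$ and $|b|=1$ shows that $\II$ is symmetric and that
\begin{equation}\label{eq:frame}
\partial_i\partial_lv=-\II_{il}\,b,\qquad\nabla'b=\nabla'v\,\II,\qquad
R^\top\partial_\tau R=\begin{pmatrix}0&\II\tau\\-(\II\tau)^\top&0\end{pmatrix}\quad(\tau\in\R^2).
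\end{equation}

\subsection{The cell formula: Proof of Lemma~\ref{L:min}}\label{SS:min}

Consider the symmetric fields in $\mathcal H$ with the norm $\mathcal F^{1/2}$. The orthogonal projections onto $\mathcal H_\rel$ and onto $\bigoplus_jL^2(S_j;\HH_j)$ act pointwise in $x'$. To see this, test the orthogonality relation with $1_A(x')\chi(x_3,y)$, where $A\subset S_j$ is measurable and $\chi$ runs through a countable dense subset of $\HH_{\rel,j}$ or $\HH_j$. This gives the second equality, as well as the measurability of all quantities in Definition~\ref{D:eff}. Since $B-B^\parallel$ is orthogonal to $\HH_j$,
\[
m_v(x')=\min_{\chi\in\HH_{\rel,j}}\|\iota(x_3\II)+\chi-B^\parallel\|^2_{x'}+\|B-B^\parallel\|^2_{x'}=Q^\gamma_{\hom}(x',\II-B^\gamma_\eff)+\|B-B^\parallel\|^2_{x'} .
\]
Integration gives the first equality.\qed

\subsection{From strains to energies: Proof of Theorem~\ref{T}}\label{SS:main}

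Recall that $B_h$ is bounded in $L^2$ and that $\|hB_h\|_{L^\infty}\le C\sqrt h$.

\step{1}{Compactness}
For small $h$ the matrix $I-hB_h$ is invertible, and for every $F\in\R^{3\times3}$
\[
\dist(F,\SO)\le C\dist\big(F(I-hB_h),\SO\big)+Ch|B_h| .
\]
Hence (W2) gives \eqref{eq:FBE}, and (F2) gives \eqref{eq:conv}.

\step{2}{Lower bound}
Passing to a subsequence, we may assume that $\mathcal I^h(v_h)$ has a finite limit and that \eqref{eq:FBE} and \eqref{eq:conv} hold. Let $\mathcal I^h_j$ be the energy in $S_j\times(-\frac12,\frac12)$. By Fatou's lemma for the sum over $j$ and by Lemma~\ref{L:min}, it suffices to show $\liminf\mathcal I^h_j\ge\int_\omega m_v$ for each open $\omega\Subset S_j$.

Take a subsequence that realizes this lower limit and along which $G_h\wto G$ in Proposition~\ref{P:lower}. Let $1_h$ be the indicator function of $\{|G_h|\le h^{-1/2}\}$, and put
\[
K_h:=1_h\big(G_h-(I+hG_h)\T^j_hB_h\big).
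\]
Since $1_h\to1$ in measure, $K_h\wto K:=G-B$ in $L^2(\omega\times\Box_j)$. Moreover $\|hK_h\|_{L^\infty}\le C\sqrt h$. Where $1_h=1$, the unfolding of $\nabla_hv_h(I-hB_h)$ equals $R_h(I+hK_h)$. Thus \eqref{eq:unfold}, (W1), (W3) and $W_h\ge0$ give
\[
\mathcal I^h_j\ge\int_\omega\fint_{\Box_j}(\T^j_h\LL_h)K_h:K_h-o(1)\ge\int_\omega\fint_{\Box_j}(\T^j_h\LL_h)K:(2K_h-K)-o(1),
\]
where the second inequality is convexity. By \eqref{eq:L} the right-hand side tends to $\int_\omega\|\sym G-B\|_{x'}^2$. By Proposition~\ref{P:lower} this is at least $\int_\omega m_v$.

\step{3}{Recovery sequence}
Apply Proposition~\ref{P:upper} to the minimizer $\chi$ of Lemma~\ref{L:min}. By \eqref{eq:good}, $v_h\to v$ in $H^1$ and $\nabla_hv_h-R$ is bounded in $L^\infty$, so only the energy remains to be checked. The matrices $F_h:=\nabla_hv_h(I-hB_h)$ approach $\SO$ uniformly, and
\[
\widehat E_h:=\frac{F_h^\top F_h-I}{2h}=(I-hB_h)E_h(I-hB_h)-B_h+\frac h2B_h^2\ \stto\ \iota(x_3\II)+\chi-B .
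\]
Also $h\widehat E_h\to0$ uniformly. By polar decomposition, $F_h$ is a rotation times $I+h\widehat E_h+O(|h\widehat E_h|^2)$. Hence (W1), (W3), \eqref{eq:unfold} and \eqref{eq:L} yield
\[
\mathcal I^h(v_h)=\int_\Omega Q_h(x,\widehat E_h)\,dx+o(1)\to\mathcal F\big(\iota(x_3\II)+\chi-B\big)=\mathcal I^\gamma_{\hom}(v)+\mathcal I^\gamma_\res(B).
\]
This proves the theorem.\qed

\subsection{Neighbouring cells: Proof of Proposition~\ref{P:lower}}\label{SS:lower}

\step{1}{Rigidity on blocks}
Put $\Box^*:=(-\frac12,\frac12)\times3Y_j$ and $\gamma_h:=h/\e$. For small $h$ and all $x'\in\omega$, the block $[x']+3\e Y_j$ lies in $S_j$. The field $\T^j_h\nabla_hv_h(x',\cdot)$ on $\Box^*$ is the $\nabla_{\gamma_h}$-gradient of $\e^{-1}v_h([x']+\e y,x_3)$. We apply (F1) on $3Y_j\times(-\frac{\gamma_h}2,\frac{\gamma_h}2)$, where the constant is uniform because $\gamma_h\to\gamma$. This gives a rotation $R_h(x')$, depending only on $[x']$, and we define $G_h$ on $\omega\times\Box^*$ by \eqref{eq:Gh}. Each cell belongs to at most nine blocks, so \eqref{eq:FBE} bounds $G_h$ in $L^2(\omega\times\Box^*)$. By \eqref{eq:conv} and \eqref{eq:Gh}, $R_h\to R$ in $L^2(\omega)$.

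Let $G_h\wto G$ in $L^2(\omega\times\Box^*)$ along a subsequence. Then $R_hG_h\wto RG$. For each $x'$, the field $G_h\operatorname{diag}(1,1,\gamma_h/\gamma)$ is a $\nabla_\gamma$-gradient on $\Box^*$, and the fields with this property for a.e.\ $x'$ form a closed subspace. So $G(x',\cdot)=\nabla_\gamma\psi$ for a.e.\ $x'$, with some $\psi\in H^1(\Box^*;\R^3)$ depending on $x'$.

\step{2}{The defect of periodicity}
Let $\tau$ be a column of $\Lambda_j$, and let $y$ and $y+\tau$ lie in $3Y_j$. By definition $\T^j_hf(x',x_3,y+\tau)=\T^j_hf(x'+\e\tau,x_3,y)$. For $f=\nabla_hv_h$, and $x'$ in a compact subset of $\omega$, this reads
\[
(R_hG_h)(x',x_3,y+\tau)-(R_hG_h)(x'+\e\tau,x_3,y)=\frac{R_h(x'+\e\tau)-R_h(x')}h .
\]
Passing to the limit in the sense of distributions, we obtain
\begin{equation}\label{eq:jump}
G(x',x_3,y+\tau)-G(x',x_3,y)=\tfrac1\gamma R^\top\partial_\tau R\,(x').
\end{equation}

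\step{3}{Removing the defect}
Fix a point $x'$ at which Step~1 and \eqref{eq:jump} apply. By \eqref{eq:frame}, the polynomial $q(x_3,y):=\big(x_3\II y,\,-\frac1{2\gamma}y\cdot\II y\big)\in\R^3$ satisfies
\[
\nabla_\gamma q=\iota(x_3\II)+\tfrac1\gamma\sum_iy_i\,R^\top\partial_iR,\qquad\sym\nabla_\gamma q=\iota(x_3\II).
\]
By \eqref{eq:jump}, $\nabla_\gamma(\psi-q)$ is periodic. Hence $\psi-q$ changes by a constant under each of the two translations $\tau$, that is, $\psi=q+Ay+\varphi$ with $A\in\R^{3\times2}$ and $\varphi$ periodic. Let $A'$ be the upper $2\times2$ block of $A$ and let $d:=(A_{31},A_{32},0)$. Then
\[
\sym G(x',\cdot)=\iota(x_3\II)+\iota(\sym A')+\sym\nabla_\gamma(\varphi+\gamma x_3d),
\]
as required.\qed

\subsection{Duality: Proofs of Lemmas~\ref{L:stress} and~\ref{L:dense}}\label{SS:dual}

In this subsection all derivatives are in-plane and we drop the primes. For scalar $u\in H^2$ one has, in the sense of distributions,
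\begin{equation}\label{eq:det}
\det\nabla^2u=\partial_1\partial_2(\partial_1u\,\partial_2u)-\tfrac12\partial_2^2\big((\partial_1u)^2\big)-\tfrac12\partial_1^2\big((\partial_2u)^2\big).
\end{equation}
This is a direct computation for smooth $u$, and it extends by density. We use it twice. First, summing over the components of $v$ and using \eqref{eq:frame}, we get $\det\II=0$. Second, if $\theta\in H^2(\R^2)$ has compact support, then testing with $|x|^2$ gives
\begin{equation}\label{eq:theta}
\int_{\R^2}|x|^2\det\nabla^2\theta=-\int_{\R^2}|\nabla\theta|^2 .
\end{equation}

The idea of the next proof is to build from $\sigma$ a function $f$ that vanishes on $\partial S$ and is constant in the directions of $\ker\II$. On a smooth surface one would now follow the rulings to the boundary. Identity \eqref{eq:theta} replaces that argument.

\begin{proof}[Proof of Lemma~\ref{L:stress}]
\step{1}{Force and moment potentials}
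Let $t_1,t_2$ be the columns of $\nabla v\,\sigma$, extended by zero to $\R^2$. By \eqref{eq:self}, $\sum_i\partial_it_i=0$ in $\R^2$. The symmetry of $\sigma$ gives $\sum_i\partial_iv\wedge t_i=0$, so testing \eqref{eq:self} with $w=\psi\wedge v$ for smooth $\psi$ shows that also $\sum_i\partial_i(v\wedge t_i)=0$ in $\R^2$. As $v$ is bounded, there are $F,N\in H^1_{\rm loc}(\R^2;\R^3)$ with
\[
(\partial_1F,\partial_2F)=(-t_2,t_1),\qquad(\partial_1N,\partial_2N)=(-v\wedge t_2,v\wedge t_1).
\]
Since $S$ is a bounded Lipschitz domain, $\R^2\setminus\overline S$ has finitely many components $O_k$. On each of them $F$ and $N$ are constant. Put $F_k:=F-F|_{O_k}$ and $N_k:=N-N|_{O_k}$. The function $g:=\min_k(|F_k|+|N_k|)\in H^1_{\rm loc}(\R^2)$ vanishes a.e.\ outside $S$, so $g\in H^1_0(S)$.

\step{2}{Quantities that are constant along $\ker\II$}
On $S$ define
\[
Z_k:=N_k-v\wedge F_k,\qquad X_k:=\big(b\cdot F_k,\ b\wedge Z_k+(b\cdot F_k)v\big)\in W^{1,1}(S;\R^4).
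\]
Then $\partial_iZ_k=F_k\wedge\partial_iv$, and hence $b\wedge\partial_iZ_k=-(b\cdot F_k)\partial_iv$. Also $b\cdot\partial_iF_k=0$. So in $\partial_iX_k$ only the derivatives of $b$ survive:
\begin{equation}\label{eq:X}
\partial_iX_k=\big(\partial_ib\cdot F_k,\ \partial_ib\wedge Z_k+(\partial_ib\cdot F_k)v\big).
\end{equation}
Let $f:=\min\{1,\min_k|X_k|\}$. By \eqref{eq:X}, $\nabla b=\nabla v\,\II$ and the chain rule, we have a.e.\ in $S$
\begin{equation}\label{eq:f}
\nabla f\in\operatorname{range}\II,\qquad|\nabla f|\le C|\II|\,(1+|F|+|N|),\qquad0\le f\le Cg .
\end{equation}

\step{3}{Proof that $f\II=0$}
Let $u$ be a component of $v$. By \eqref{eq:frame}, $\nabla^2u$ is a scalar multiple of $\II$, which has rank at most one. Thus $\det\nabla^2u=0$ and $\det(\nabla f,\nabla\partial_iu)=0$ a.e.

As $f$ need not be in $H^1$, we use the cut-off $\xi_n:=\big(1-\frac1n(|F|+|N|)\big)_+$. It satisfies $\xi_n\to1$ boundedly a.e.\ and $\nabla\xi_n\to0$ in $L^2(S)$. By \eqref{eq:f}, $\xi_nf$ belongs to $H^1(S)$ and lies between $0$ and $Cg$, so $\xi_nf\in H^1_0(S)$. Therefore, for $\psi\in C_c^\infty(\R^2)$,
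\[
0=\int_S\det\big(\nabla(\psi\xi_nf),\nabla\partial_iu\big)=\int_Sf\det\big(\nabla(\psi\xi_n),\nabla\partial_iu\big)\to\int_Sf\det(\nabla\psi,\nabla\partial_iu).
\]
So the symmetric field $f\nabla^2u$, extended by zero, has curl-free rows in $\R^2$. It is therefore the Hessian of some $\theta\in H^2_{\rm loc}(\R^2)$. Outside a large disc $\theta$ is affine, and after subtracting that affine function it has compact support. Since $\det\nabla^2\theta=0$, \eqref{eq:theta} gives $\theta=0$. Hence $f\nabla^2u=0$ for each component $u$, that is, $f\II=0$.

\step{4}{Conclusion}
By Step~3, the sets $A_k:=\{\II\ne0,\ X_k=0\}$ cover $\{\II\ne0\}$ up to a null set. We use three times that the gradient of a Sobolev function vanishes a.e.\ on its zero set. The following statements hold a.e.\ in $A_k$.

From $X_k=0$, $\nabla X_k=0$ and \eqref{eq:X} we get $b\wedge Z_k=0$ and $\partial_ib\wedge Z_k=0$. The vectors $\partial_1b,\partial_2b$ are orthogonal to $b$ and not both zero, so $Z_k=0$. Hence $F_k\wedge\partial_iv=\partial_iZ_k=0$ for $i=1,2$, so $F_k=0$. Hence $\nabla F=0$, which means $\nabla v\,\sigma=0$, and so $\sigma=0$.
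\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:dense}]
The fields in question form a convex cone. By the Hahn--Banach theorem it suffices to show that any $\sigma\in L^2(S;\R^{2\times2}_{\sym})$ with nonnegative pairing against this cone is zero. Such a $\sigma$ satisfies \eqref{eq:self}, by linearity and density in $w$, and $\sigma_{11}\ge0$ a.e.\ in $\{\II=0\}$. By Lemma~\ref{L:stress}, $\sigma_{11}\ge0$ a.e.\ in $S$.

Insert $w=\nabla v\,z$ with $z\in C^\infty(\R^2;\R^2)$ into \eqref{eq:self}. By \eqref{eq:frame}, $\nabla v^\top\nabla w=\nabla z$, so $\int_S\sigma:\nabla z=0$. The choice $z=x_1e_1$ gives $\sigma_{11}=0$. Moreover $\sigma$, extended by zero, is divergence free in $\R^2$. Thus $\partial_2\sigma_{12}=0$, and compact support forces $\sigma_{12}=0$. In the same way $\partial_2\sigma_{22}=0$ and $\sigma_{22}=0$.
\end{proof}

\subsection{The ansatz: Proof of Proposition~\ref{P:upper}}\label{SS:upper}

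\step{1}{Mollification at scale $h$}
Extend $v$ to $H^2(\R^2)$ and $b$ to $H^1(\R^2)$, and keep the notation $R=(\nabla'v,b)$. Let $\bar v_h$ and $\bar R_h$ be the convolutions of $v$ and $R$ with an even mollifier supported in the disc of radius $h$. The first two columns of $\bar R_h$ form $\nabla'\bar v_h$, and $\bar R_h\to R$ in $H^1$. We claim that
\begin{equation}\label{eq:moll}
\|\bar R_h-R\|_{L^2(S)}=o(h),\qquad h\|\nabla'\bar R_h\|_{L^\infty(S)}+\|\dist(\bar R_h,\SO)\|_{L^\infty(S)}\to0 .
\end{equation}
Mollification changes a function $f\in H^1(\R^2)$ by at most $Ch\|\nabla'f\|_{L^2}$ in $L^2$. Since the kernel is even, the change is $O(h^2)$ if $f\in C_c^\infty$. The first claim follows by density.

For the second, let $D$ be the disc of radius $h$ around $x'\in S$. The Cauchy--Schwarz inequality gives $h|\nabla'\bar R_h(x')|\le C\|\nabla'R\|_{L^2(D)}$. Since $S$ is Lipschitz, $|D\cap S|\ge c|D|$, and Poincar\'e's inequality on $D$ gives
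\[
\dist(\bar R_h(x'),\SO)\le\fint_{D\cap S}|\bar R_h(x')-R|\le C\fint_D|\bar R_h(x')-R|\le C\|\nabla'R\|_{L^2(D)} .
\]
The last norm tends to zero uniformly in $x'$, which proves \eqref{eq:moll}.

\step{2}{The deformation and its strain}
Call $\varphi\in C^\infty(\overline\Omega\times\R^2;\R^3)$ a \emph{test corrector} if it is locally periodic and vanishes for $x'$ outside a compact subset of $\bigcup_jS_j$. Fix a test corrector $\varphi$, as well as $w\in C^\infty(\R^2;\R^3)$, $a\in C_c^\infty(S)$ and $\delta>0$. Put
\[
s:=\frac{\delta x_1}{\sqrt h},\qquad\zeta:=\frac a\delta\sin s ,
\]
regard $\nabla'\zeta$ as a vector in $\R^3$ with third entry zero, and define
\begin{align*}
U_h&:=\zeta e_3-hx_3\Big(\nabla'\zeta+\frac h2|\nabla'\zeta|^2e_3\Big)-\frac{\sqrt h}{8\delta}\,a^2\sin(2s)\,e_1+\e\,\varphi\Big(x,\frac{x'}\e\Big),\\
v_h&:=\bar v_h+hw+h\bar R_h(x_3e_3+U_h).
\end{align*}
Then $\nabla_hv_h=\bar R_hP_h+hD_h$, where
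\[
P_h:=I+h\nabla_hU_h,\qquad D_he_i:=\partial_iw+\partial_i\bar R_h\,(x_3e_3+U_h),\qquad D_he_3:=0 .
\]

Below, $O(\cdot)$ and $o(1)$ are uniform on $\Omega$, and $\nabla_\gamma\varphi$ is evaluated at $(x,x'/\e)$. We have
\[
\sqrt h\,\nabla'\zeta=a\cos s\,e_1+O(\sqrt h),\qquad h\nabla'^2\zeta=-\delta a\sin s\,e_1\otimes e_1+O(\sqrt h).
\]
With the skew matrix $A_h:=e_3\otimes\nabla'\zeta-\nabla'\zeta\otimes e_3=O(h^{-1/2})$, it follows that $U_h=\zeta e_3+O(\sqrt h)$ and
\begin{align*}
\nabla_hU_h&=A_h-\frac h2|\nabla'\zeta|^2e_3\otimes e_3+\Big(\delta x_3a\sin s-\frac{a^2}4\cos2s\Big)e_1\otimes e_1+\nabla_\gamma\varphi+o(1),\\
\frac h2A_h^\top A_h&=\frac h2|\nabla'\zeta|^2e_3\otimes e_3+\frac{a^2}2\cos^2s\;e_1\otimes e_1+o(1).
\end{align*}
In particular $\nabla_hU_h-A_h$ is bounded. Since $\frac12\cos^2s-\frac14\cos2s=\frac14$, we get
\begin{equation}\label{eq:P}
\begin{aligned}
\frac{P_h^\top P_h-I}{2h}&=\sym\nabla_hU_h+\frac h2A_h^\top A_h+o(1)\\
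&=\Big(\frac{a^2}4+\delta x_3a\sin s\Big)e_1\otimes e_1+\sym\nabla_\gamma\varphi+o(1).
\end{aligned}
\end{equation}

Next, $P_h\to I$ and $hD_h\to0$ uniformly, and $D_h$ is bounded in $L^2$. Together with \eqref{eq:moll} this gives \eqref{eq:good}. Also $\bar R_h$ is bounded on $S$, so $\bar R_h^\top\bar R_h-I$ is $o(h)$ in $L^2(S)$. Expanding $\nabla_hv_h^\top\nabla_hv_h$, we find
\[
E_h=\frac{P_h^\top P_h-I}{2h}+\sym(\bar R_h^\top D_h)+o_{L^2}(1),
\]
where $o_{L^2}(1)$ tends to zero in $L^2(\Omega)$. Now $\bar R_h^\top\partial_i\bar R_h\to R^\top\partial_iR$ in $L^2(S)$, so by \eqref{eq:frame}
\[
\bar R_h^\top D_h=R^\top(\nabla'w,0)+(x_3+\zeta)\,\iota(\II)+o_{L^2}(1).
\]
Put $d:=(\nabla'w^\top b,0)\in L^2(S;\R^3)$. Combining the last two displays with \eqref{eq:P}, we arrive at
\begin{equation}\label{eq:E}
\begin{aligned}
E_h={}&\iota\Big(x_3\II+\sym(\nabla'v^\top\nabla'w)+\frac{a^2}4e_1\otimes e_1\Big)+\sym\big(d\otimes e_3+\nabla_\gamma\varphi\big)\\
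&+a\sin s\;\iota\big(\delta x_3\,e_1\otimes e_1+\delta^{-1}\II\big)+o_{L^2}(1).
\end{aligned}
\end{equation}
The first line converges strongly two-scale. The oscillating term in the second line has $L^2$ norm at most $\delta\|a\|_{L^2}+\delta^{-1}\|a\II\|_{L^2}$.

\step{3}{Choice of the parameters}
Let $\eta>0$. We make the following choices, in this order.
\begin{enumerate}[(i)]
\item Finite sums of products of a function in $C_c^\infty(S_j)$ and a smooth field $\iota(M)+\sym\nabla_\gamma\varphi$ on $\Box_j$ are dense in $\mathcal H_\rel$. So there are $M\in L^2(S;\R^{2\times2}_{\sym})$ and a test corrector $\varphi_0$ with $\|\chi-\iota(M)-\sym\nabla_\gamma\varphi_0\|<\eta$.
\item By Lemma~\ref{L:dense}, choose $w$ and $p$ with $\|M-\sym(\nabla'v^\top\nabla'w)-p\,e_1\otimes e_1\|_{L^2}<\eta$.
\item Choose $\tilde d\in C_c^\infty(\bigcup_jS_j;\R^3)$ with $\|d-\tilde d\|_{L^2}<\eta$. Then $\varphi:=\varphi_0-\gamma x_3\tilde d$ is a test corrector with $\nabla_\gamma\varphi=\nabla_\gamma\varphi_0-\tilde d\otimes e_3$.
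\item Choose $\delta>0$ with $\delta\|2\sqrt p\|_{L^2}<\eta$.
\item Approximate $2\sqrt p$, boundedly and a.e., by functions in $C_c^\infty(S)$. Since $p\II=0$, dominated convergence provides $a\in C_c^\infty(S)$ for which $\|\frac{a^2}4-p\|_{L^2}$, $\delta\|a\|_{L^2}$ and $\delta^{-1}\|a\II\|_{L^2}$ are all less than $\eta$.
\end{enumerate}
For these parameters $v_h$ satisfies \eqref{eq:good}, and \eqref{eq:E} gives
\[
\limsup_{h\to0}\|\T_hE_h-\iota(x_3\II)-\chi\|\le6\eta .
\]
Letting $\eta=\eta(h)$ tend to zero sufficiently slowly yields the required sequence.\qed

\end{document}
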